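# Beyond the point spectrum: all singularities of the density of states on universal covering trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aomoto and Banks, Garza-Vargas and Mukherjee described the atoms of the density of states of a periodic Jacobi operator on a tree. We extend their structure theorem and index formula from atoms to poles of every fractional order. We also determine all local exponents of the continuous part. Near any point of its support, an interval of radius ε has mass of order $\varepsilon^\beta$, where $\beta=4/(k+3)$ or $\beta=6/(3k+4)$ for an integer $k\ge0$. All these values occur. For base graphs with at most $n$ vertices, the smallest exponent is exactly $1/\lfloor (n+3)/2\rfloor$.

## 1. Introduction

Let Γ be a finite connected multigraph with $n$ vertices and at least one cycle. Loops, parallel edges and leaves are allowed. Give Γ nonzero Hermitian edge weights $a$ and a real potential $b$, and let $H$ be the pull-back of its Jacobi matrix to the universal covering tree. After a diagonal unitary conjugation we may assume that the weights are positive. For a vertex $v$ with lift $\tilde v$, put

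$$G_v(z)=\langle\delta_{\tilde v},(H-z)^{-1}\delta_{\tilde v}\rangle=\int\frac{d\mu_v(x)}{x-z},\qquad \mu=\frac1n\sum_v\mu_v .$$

The density of states μ is the sum of finitely many atoms and an absolutely continuous measure $\mu_c$ [ABS]. For a vertex set $X$, let $\partial X$ be the set of vertices outside $X$ with a neighbour in $X$. Let $\tau(X)$ be the number of components of the induced subgraph $\Gamma[X]$ that are trees.

### Previous results

The atoms are described by two statements.

* **(A)** ([Ao2]; [BGM, Theorem 3.1].) The set $X=\{v:\mu_v\{\lambda\}>0\}$ induces a forest, λ is a simple eigenvalue of each of its trees, and $n\mu\{\lambda\}=\tau(X)-|\partial X|$.
* **(B)** ([BGM, Theorem 3.3].) If $X$ induces a forest in which every tree has the eigenvalue λ, then $n\mu\{\lambda\}\ge\tau(X)-|\partial X|$.

A short proof of the index formula is given in [BBGSS]. There are related results for unimodular trees [Sal] and quantum trees [BL]. Building on [LMST], Spier [Sp] proved that the universal cover and the maximal abelian cover have the same eigenvalues.

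Less was known about the other singularities of μ. The $G_v$ are algebraic [Ao1, ABS], so the local exponents of $\mu_c$ are positive rational numbers; compare Sauer's theorem on Novikov–Shubin invariants [Sau].

The strongest classification we know of is due to Huang, Su and Xu [HSX], who extend [AEK] to non-backtracking matrices. They prove square-root behaviour at *regular* edges and cube-root behaviour at *regular* cusps, where regular means that the half-tree Green functions stay bounded. They also show that there are finitely many non-regular points. Examples of inverse-square-root blow-up are known; see [W]. Blow-up exponents have been computed for two different models: the symmetric vector Dyson equation [KR] and binary matrix semicircles [Ka].

### New results

For $\lambda\in\mathbb R$ and $0<t\le1$, let

$$X_t=\Big\{v:\ \liminf_{\eta\downarrow0}\ \eta^{t}\,|G_v(\lambda+i\eta)|>0\Big\}.$$

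Sorting vertices by pole order goes back to Aomoto [Ao2]. The set in (A) is $X_1$, so (A) is the case $t=1$ of our first theorem.

**Theorem 1.** *For every $\lambda\in\mathbb R$ and every $t\in(0,1]$:*

1. *Each component of $\Gamma[X_t]$ contains at most one cycle. If $t>1/2$, then $\Gamma[X_t]$ is a forest.*
2. *After changing the signs of some edge weights, each component has a nowhere vanishing eigenvector with eigenvalue λ. On a tree component no change is needed, and λ is simple.*
3. $\tau(X_t)-|\partial X_t|=n\mu\{\lambda\}$.

A cycle at a band edge shows that the threshold $1/2$ is sharp. Our main result classifies the local behaviour of $\mu_c$, with no boundedness, irreducibility or genericity hypothesis.

**Theorem 2.** *Let $\lambda\in\operatorname{supp}\mu_c$. There are a number β and constants $C_\pm\ge0$, not both zero, such that the density of $\mu_c$ at $\lambda\pm x$ is $(C_\pm+o(1))x^{\beta-1}$ as $x\downarrow0$. Moreover:*

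**(a)** *β belongs to the set*

$$\mathfrak B=\Big\{\tfrac4{k+3}\Big\}_{k\ge0}\cup\Big\{\tfrac6{3k+4}\Big\}_{k\ge0}=\Big\{\tfrac32,\tfrac43,1,\tfrac67,\tfrac45,\tfrac23,\tfrac35,\tfrac47,\tfrac12,\tfrac6{13},\dots\Big\}.$$

**(b)** *$\beta\ge1/\lfloor(n+3)/2\rfloor$. Hence the distribution function of $\mu_c$ is Hölder continuous with this exponent.*

**(c)** *Every element of $\mathfrak B$ occurs. For every $n$, the bound in (b) is attained by a graph with at most $n$ vertices.*

The following corollary strengthens two "no point spectrum" theorems to "bounded density". These are Aomoto's theorem for regular graphs [Ao2] and the genericity theorem [BGM], the latter with codimension smaller by one.

**Corollary 3.**

**(a)** *Let Γ be regular of degree at least 3. Then all $G_v$ are bounded near λ, unless Γ is bipartite and $b\equiv\lambda$ on one side. In every case $\beta\ge1/2$. In particular, if Γ is not bipartite, then μ has a bounded density for all weights and potentials.*

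**(b)** *Suppose that every vertex is adjacent to at least $\delta\ge3$ other vertices, and fix the edge weights. For all potentials outside a semialgebraic set of codimension at least $\delta-2$, all $G_v$ are bounded on the upper half-plane, so μ has a bounded density.*

**Method.** The imaginary part of the half-tree recursion defines an exactly conserved flow. As the spectral parameter approaches λ, this flow splits into almost closed *blocks*. On each block we project the recursion onto its Perron direction, in the spirit of [AEK, HSX]. Comparing a block with its reversal leaves only three kinds of block, and this quantizes β. The proof of Theorem 1 also uses (B) and the product formula of [BBGSS], which we rederive.

## 2. Half-tree functions

Shift the potential so that $\lambda=0$. Unless stated otherwise, asymptotics are for $z=i\eta$ with $\eta\downarrow0$. Implied constants may depend on $H$.

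Let $\mathcal H$ be the set of algebraic holomorphic maps from the open upper half-plane $\mathbb C_+$ to itself. It is closed under sums and under *real Möbius maps*, by which we mean elements of $PSL_2(\mathbb R)$. Each $m\in\mathcal H$ has a convergent Puiseux expansion at 0, and hence a limit $m(0)$, possibly ∞.

Put $\hat m=m-\operatorname{Re}m(0)$ if $m(0)$ is finite, and $\hat m=m$ otherwise. Write $\hat m\sim cz^p$. Since $\hat m$ takes values in $\mathbb C_+$, the arguments $\arg c+p\varphi$ for $0<\varphi<\pi$ stay in $[0,\pi]$. If $p=0$, then $c$ is purely imaginary. Therefore $|p|\le1$, and

$$\eta^{-p}\hat m(i\eta)\ \text{ converges to a point of }\mathbb C_+;\quad\text{in particular}\quad \operatorname{Im}m\asymp|\hat m|\asymp\eta^p. \tag{2.1}$$

We call $p$ the *order* of $m$ and $|p|$ its *level*. The order of a sum is the least of the orders. The level is invariant under real Möbius maps, as one checks for affine maps and for $m\mapsto-1/m$.

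For any nonzero Puiseux series $F$, define $\nu(F)$ by $|F|\asymp\eta^{\nu(F)}$. For $m\in\mathcal H$, the number $\nu(m)$ is the order of $m$, unless $m(0)$ is real and nonzero, in which case $\nu(m)=0$.

Let $E$ be the set of directed edges, with origin map $o$ and reversal $e\mapsto\bar e$. Delete a lift of $e$ from the tree and take the half-tree containing its origin. Let $m_e$ be $a_e^2$ times the Green function of this half-tree at that origin. For each vertex $v$, introduce a symbol $*_v$ with $m_{*_v}=z-b_v$. The *inputs* of a vertex and of an edge are

$$I(v)=\{*_v\}\cup\{f\in E: f\text{ ends at }v\},\qquad I(e)=I(o(e))\setminus\{\bar e\}.$$

The Schur complement formula gives

$$S_v:=-\frac1{G_v}=\sum_{f\in I(v)}m_f,\qquad W_e:=-\frac{a_e^2}{m_e}=\sum_{f\in I(e)}m_f. \tag{2.2}$$

Thus $S_{o(e)}=W_e+m_{\bar e}$, and

$$G_{o(e)}=\frac{m_e}{a_e^2-m_em_{\bar e}}. \tag{2.3}$$

The functions $m_e,W_e,S_v,G_v$ lie in $\mathcal H$ [Ao1, ABS]. Indeed, the equations $(m_e\sum_{f\in I(e)}m_f+a_e^2)/z=0$ are polynomial in $1/z$ and $(m_e)_{e\in E}$. Their Jacobian in $(m_e)$ at the origin is the identity, so their solution is algebraic.

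We use the following notation:

* $y_f=\operatorname{Im}m_f$.
* $p_f$ is the order of $m_f$, and $\ell_f=|p_f|$. In particular $p_{*_v}=1$.
* $q_e=\min_{f\in I(e)}p_f$ is the order of $W_e$, so $|q_e|=\ell_e$.
* $\alpha_v=\nu(S_v)$, so $|G_v|\asymp\eta^{-\alpha_v}$ and $X_t=\{v:\alpha_v\ge t\}$.

The *gap* of an input $f$ of $e$ is $p_f-q_e\ge0$. The input is *dominant* if its gap is zero. A dominant input of $e$ has the same level as $e$.

## 3. A conserved flow and its blocks

Form a weighted digraph with node set $E\cup\{*\}$. For every vertex $v$ and every ordered pair $(f,g)$ of distinct elements of $I(v)$, draw an arc $f\to\bar g$ of weight

$$y_f\,y_g\,|G_v|^2 .$$

Here $*_v$ and its reversal both stand for the node $*$. The arcs into $e\in E$ correspond to the inputs of $e$. Exchanging $f$ and $g$ *reverses* an arc and preserves its weight. An arc has *exponent* φ if its weight is $\asymp\eta^{\varphi}$.

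The total weight entering $e$ is

$$T_e=\frac{\operatorname{Im}W_e\ \operatorname{Im}m_{\bar e}}{|W_e+m_{\bar e}|^2}=\frac{a_e^2\,y_e\,y_{\bar e}}{|a_e^2-m_em_{\bar e}|^2}=T_{\bar e}. \tag{3.1}$$

By reversal, the total weight leaving $e$ is $T_{\bar e}$. So **the flow is conserved at every $e$**.

Define $d_e=d_{\bar e}$ by $T_e\asymp\eta^{d_e}$. The arc $f\to e$ has weight $T_ey_f/\operatorname{Im}W_e$, so its exponent is $d_e$ plus the gap of $f$. In particular,

$$d_f\le d_e\quad\text{if } f\in E \text{ is a dominant input of } e. \tag{3.2}$$

Call $e$ *resonant* if $W_e(0)=-m_{\bar e}(0)\in\mathbb R\cup\{\infty\}$. In that case $q_e$ and $p_{\bar e}$ are nonzero and have the same sign, and (2.1) gives

$$\alpha_{o(e)}=\min(q_e,p_{\bar e}),\qquad d_e=|\ell_e-\ell_{\bar e}|. \tag{3.3}$$

If $e$ is not resonant, then either exactly one of $W_e,m_{\bar e}$ is unbounded, or both are bounded and their sum has a nonzero limit. In both cases (3.1) gives

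$$d_e=\ell_e+\ell_{\bar e}. \tag{3.4}$$

Thus $e$ is resonant exactly when $d_e<\ell_e+\ell_{\bar e}$.

A *block* is a minimal nonempty set $B\subset E$ that contains all dominant inputs of its members. The dominant arcs into $B$ are called *internal*. By minimality they make $B$ strongly connected. Hence the level is a constant $\ell$ on $B$, and by (3.2) $d_e$ is a constant $d$ on $B$. Every edge of level less than 1 can be reached from some block by a possibly empty path of dominant arcs.

The symbol $*_{o(e)}$ is a non-dominant input of every $e\in B$. Let $\rho>0$ be the least gap of a non-dominant input of a member of $B$. Inputs with gap exactly ρ are called *leading*. Put

$$\kappa(B)=d+\rho .$$

**Lemma 4.** *Every non-internal arc with tail in $B$ has exponent at least $\kappa(B)$. The set $\bar B=\{\bar e:e\in B\}$ is a block with the same $d$ and ρ.*

*Proof.* By conservation, the non-internal arcs with tail in $B$ have the same total weight as the non-internal arcs with head in $B$. This total is $\asymp\eta^{d+\rho}$, which proves the first claim.

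The arcs into $\bar B$ are the reversals of the arcs with tail in $B$. The dominant ones are those of exponent $d$, so they are exactly the reversals of the internal arcs of $B$. Hence $\bar B$ is a block. Its remaining incoming arcs have total weight $\asymp\eta^{d+\rho}$. ∎

We write $\bar\ell$ for the level of $\bar B$.

## 4. The three kinds of block

Let $B$ be a block of level $\ell>0$. Split it into $B_\pm=\{e\in B:q_e=\pm\ell\}$.

### Coordinates

Choose constants $c_e>0$. Set $w_e=c_em_e$ if $m_e(0)=\infty$, and $w_e=-c_e/\hat m_e$ otherwise. Then $w_e$ is a real Möbius function of $m_e$ and has order $-\ell$.

For $e\in B_-$, the function $w_e$ is a positive multiple of $W_e$. For $e\in B_+$, it has the form $k_e-C/\hat W_e$ with $k_e$ real and $C>0$. So (2.2) becomes

$$w_e=k_e+\sum_fP_{ef}w_f+\varepsilon_e\quad(e\in B_-),\qquad \frac1{w_e-k_e}=\sum_f\frac{P_{ef}}{w_f}-\varepsilon_e\quad(e\in B_+). \tag{4.1}$$

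Here the $k_e$ are real constants. The constant $P_{ef}$ is positive if $f$ is a dominant input of $e$, and zero otherwise. The function $\varepsilon_e$ is a linear combination, with positive constant coefficients, of the $\hat m_g$ over the non-dominant inputs $g$ of $e$.

The limits $\gamma_e=\lim\eta^\ell w_e\in\mathbb C_+$ satisfy $\gamma_e=\sum_f P_{ef}\gamma_f$ on $B_-$ and $1/\gamma_e=\sum_f P_{ef}/\gamma_f$ on $B_+$. If $\arg\gamma_e$ is maximal, then all dominant inputs of $e$ have the same argument. By strong connectivity, all the $\gamma_e$ have the same argument.

Choose the $c_e$ so that all the $\gamma_e$ are equal. Then $P$ is an irreducible stochastic matrix. Let π be its stationary distribution.

**Lemma 5.** *Let $B$ be a block of level $\ell>0$.*

**(a)** *Some edge of $B_+$ has a leading input.*

**(b)** *If no edge of $B_-$ has a leading input, then one of the following holds:*

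* **(b1)** *$\rho=\ell$ and $\pi\cdot k\ne0$;*
* **(b2)** *$\rho=2\ell$ and some edge of $B_+$ has at least two dominant inputs.*

*Proof.* Put $w=\sum_e\pi_ew_e$, $x_e=w_e-w$ and $N=\eta^{\rho-\ell}$. Then $\pi\cdot x=0$ and $x=o(|w|)$. For $A=\sum_fP_{ef}w_f$ there is the exact identity

$$\sum_f\frac{P_{ef}}{w_f}=\frac1A+\sum_fP_{ef}\frac{(w_f-A)^2}{A^2w_f}.$$

On $B_+$ we have $w\varepsilon_e\to0$. Hence (4.1) can be written as

$$(I-P)x=k+\zeta-\theta, \tag{4.2}$$

where $\zeta_e=\varepsilon_e$ and $\theta_e=0$ on $B_-$, while on $B_+$

$$\zeta_e=w^2\varepsilon_e(1+o(1)),\qquad \theta_e=\frac1w\sum_fP_{ef}\big(x_f-(Px)_e\big)^2(1+o(1)).$$

We have $\zeta=O(N)$ and $\theta=o(|x|)$. Since $I-P$ is invertible on $\{\pi\cdot x=0\}$, it follows that $x=O(1+N)$. Applying π to (4.2) gives

$$\pi\cdot k-\pi\cdot\theta+Z_-+Z_+=0,\qquad Z_\pm=\sum_{e\in B_\pm}\pi_e\zeta_e. \tag{4.3}$$

By (2.1), the leading terms within $Z_+$, and those within $Z_-$, cannot cancel. Therefore:

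* $|Z_+|\asymp N$ if $B_+$ has a leading input, and $Z_+=o(N)$ otherwise.
* $\operatorname{Im}Z_-\ge0$. Moreover, $\operatorname{Im}Z_-\asymp N$ if $B_-$ has a leading input, and $Z_-=o(N)$ otherwise.

At least one of $B_\pm$ has a leading input.

*Case $\rho<\ell$.* Here $N\to\infty$ and $\theta=o(N)$. So $Z_-+Z_+=o(N)$, and both $B_+$ and $B_-$ have leading inputs.

*Case $\rho=\ell$.* Here $N=1$ and $\pi\cdot k+Z_-+Z_+=o(1)$. If $B_+$ had no leading input, then $\operatorname{Im}Z_-\to0$ and $B_-$ would have none either. This proves (a). If $B_-$ has none, then $\pi\cdot k\neq0$, which is (b1).

*Case $\rho>\ell$.* Here ζ and θ tend to 0. So $\pi\cdot k=0$, and $x$ tends to the real solution $x^0$ of $(I-P)x^0=k$, $\pi\cdot x^0=0$. Let

$$c=\sum_{e\in B_+}\pi_e\sum_fP_{ef}\big(x^0_f-(Px^0)_e\big)^2\ge0 .$$

Suppose $c=0$. Then $x$ may be replaced by $x-x^0$ in the formula for θ, so $\theta=o(|x-x^0|)$. Now (4.2) gives $x-x^0=O(N)$ and $\theta=o(N)$. We conclude as in the first case.

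Suppose $c>0$. Then some edge of $B_+$ has at least two dominant inputs. The quantity $-\pi\cdot\theta\sim-c/w$ has modulus and imaginary part both $\asymp\eta^\ell$. Thus (4.3) gives $|Z_+|\ge\operatorname{Im}Z_-$, which proves (a). If $B_-$ has no leading input, then $N\asymp|Z_-+Z_+|\asymp\eta^\ell$, which gives (b2). ∎

Consequently every block has a leading input of order $\ell+\rho$; for $\ell=0$ this is immediate. In particular,

$$\ell+\rho\le1. \tag{4.4}$$

**Lemma 6.** *Every block satisfies $d=0$, or $d=\rho$, or*

$$\ell=\bar\ell=\rho,\qquad d=2\rho .$$

We call a block of the last kind *exceptional*.

*Proof.* Let $f\to e$ be internal, and let $g\ne f$ be another input of $e$. Then $g$ is also an input of $\bar f\in\bar B$, and $\bar e$ is a dominant input of $\bar f$. By Lemma 4,

$$p_g-p_{\bar e}\in\{0\}\cup[\rho,\infty). \tag{4.5}$$

Taking $g$ to be leading, so that $p_g=q_e+\rho$, we obtain:

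$$\text{if $e$ has a leading input and $p_{\bar e}>q_e$, then }\ \rho=p_{\bar e}-q_e. \tag{4.6}$$

Both statements also apply to $\bar B$. Assume that $d>0$ and, by symmetry, that $\ell\ge\bar\ell$. Either all edges of $B$ are resonant or none is.

*Resonant case.* Here $\bar\ell>0$ and $d=\ell-\bar\ell$. Lemma 5(a) gives an edge $e\in\bar B$ with $q_e=\bar\ell$ and a leading input. Resonance gives $p_{\bar e}=\ell$. By (4.6), $\rho=d$.

*Non-resonant case.* Here $d=\ell+\bar\ell$ and $\ell>0$. Suppose that some $e\in B\cup\bar B$ with $q_e<0$ has a leading input. Then $p_{\bar e}\ge0$ by non-resonance, and (4.6) gives $\rho=d$.

Suppose that there is no such edge. Lemma 5(b) gives $\rho\in\{\ell,2\ell\}$, and also $\rho\in\{\bar\ell,2\bar\ell\}$ if $\bar\ell>0$. If $\ell=\bar\ell$, then either $\rho=d$ or $B$ is exceptional.

So let $\ell>\bar\ell$. If $e\in B$ has two dominant inputs, then (4.5), with $p_g=q_e\neq p_{\bar e}$, shows that

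$$q_e=\ell\quad\text{and}\quad \ell-p_{\bar e}\ge\rho. \tag{4.7}$$

If $\bar\ell=0$, this excludes (b2), so $\rho=\ell=d$.

It remains to exclude $\rho=\ell=2\bar\ell$. In this case $B$ satisfies (b1). All its non-dominant inputs have positive order, because $B_-$ has no leading input.

For $e\in B$, put $\tilde m_e=a_e^2/m_{\bar e}(0)\in\mathbb R\cup\{\infty\}$. Let $\tilde w_e$ be the image of $\tilde m_e$ under the Möbius map that takes $m_e$ to $w_e$. Non-resonance says that $\tilde m_e\ne m_e(0)$, so $\tilde w_e$ is finite. We claim that $\tilde w=k+P\tilde w$.

* Suppose $e$ has a single dominant input $f$. The recursion (2.2) for $\bar f$ at $z=0$ can be rewritten as
$$-a_e^2/\tilde m_e=\tilde m_f+\sum_{g\in I(e)\setminus\{f\}}m_g(0).$$
This is the recursion for $e$ with $\varepsilon_e=0$. By (4.1) it says that $\tilde w_e=k_e+\tilde w_f$.

* Suppose $e$ has several dominant inputs. By (4.7), $e\in B_+$ and $m_{\bar e}(0)=\infty$. Hence $\tilde m_e=0$ and $\tilde w_e=k_e$. For each dominant input $f$ we have $m_{\bar f}(0)=0$, so $\tilde m_f=\infty$ and $\tilde w_f=0$.

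This proves the claim. Applying π gives $\pi\cdot k=0$, contradicting (b1). ∎

Lemma 6 and (4.4) show that **$\kappa(B)<2$ for every block**. Indeed, $\kappa(B)\le1$ if $d=0$, and $\kappa(B)\le3/2$ if $B$ is exceptional. If $d=\rho$, then one of $\ell,\bar\ell$ is positive, so $\rho<1$.

## 5. Proof of Theorem 2(a) and (b)

If blocks exist, let $\kappa=\min_B\kappa(B)$.

**Lemma 7.** **(i)** *Suppose an arc is not internal to any block and its tail $g$ has level less than 1. Then its exponent is at least $\kappa(C)$ for some block $C$ of level $\ell_g$.*

**(ii)** *Every non-dominant arc $g\to e$ with $e\in E$ has exponent at least κ.*

*Proof.* (i) Take a path of dominant arcs from a block $C$ to $g$, and append the given arc. The first arc of this path that is not internal to $C$ has exponent at least $\kappa(C)$, by Lemma 4. Exponents do not decrease along the path, because a dominant arc into a node $f$ has exponent $d_f$ and every arc out of $f$ has exponent at least $d_f$.

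(ii) If $\ell_g<1$, use (i). If $\ell_g=\ell_e=1$, the gap is $2>\kappa$. If $e$ lies in a block, use the definition of κ. In the remaining case $\ell_e<1$ and $e$ lies in no block. Then (i), applied to a dominant arc into $e$, gives $d_e\ge\kappa$. ∎

**Proposition 8.** *If there is no block, then $0\notin\operatorname{supp}\mu_c$. Otherwise the asymptotics in Theorem 2 hold with $\beta=\kappa$.*

*Proof.* **Step 1: equations at level one.** For an edge of level one, put $u_e=\hat m_e/z$ if $p_e=1$, and $u_e=-1/(zm_e)$ if $p_e=-1$. Then $u_e$ has a positive limit $u_e(0)$.

Let $R$ be a set of level-one edges that contains every edge that is a dominant input of one of its members. For $e\in R$, the recursion (2.2) reads

$$u_e=\frac{C_es_e}{1-C_e'zs_e},\qquad s_e=1+\sum_{f\in I(e)\cap E}u_f,\qquad\text{if }q_e=1,$$

$$u_e=a_e^2\Big(\sum_{f\text{ dominant}}u_f^{-1}-z\sum_{g\text{ non-dominant}}m_g\Big)^{-1},\qquad\text{if }q_e=-1,$$

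with constants $C_e>0$ and $C'_e\in\mathbb R$. In the second equation $zm_g\to0$.

Let $D$ be the Jacobian of the limiting right-hand sides at $u(0)$, in the coordinates $\log u$. It is nonnegative. Its row sums are less than 1 when $q_e=1$, and equal to 1 when $q_e=-1$. In the second case every dominant input $f$ has $q_f=1$. So all row sums of $D^2$ are less than 1, and $I-D$ is invertible.

**Step 2: no blocks.** In this case all edges have level one, and we take $R=E$. Each non-dominant input satisfies $m_g=m_g(0)+zu_g$, with $u_{*_v}=1$. The equations above are then a closed real-analytic system. By the implicit function theorem, $u$ extends analytically across 0 with real coefficients. So every $G_v$ is meromorphic near 0 and real on the real axis there. Hence $0\notin\operatorname{supp}\mu_c$.

From now on assume that blocks exist. Put

$$g_v=G_v+\mu_v\{0\}/z\in\mathcal H,\qquad J=\eta\sum_v\operatorname{Im}g_v(i\eta).$$

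**Step 3: $J=O(\eta^\kappa)$.** Fix $v$, and let $f\in I(v)$ have least order.

If $\ell_f<1$, then $\mu_v\{0\}=0$. The quantity $\eta\operatorname{Im}G_v=\eta|G_v|^2\operatorname{Im}S_v$ is comparable to the weight of the arc $f\to*$. This is $O(\eta^\kappa)$ by Lemma 7(i).

If $\ell_f=1$ and $\mu_v\{0\}=0$, then $G_v$ has order 1, so $\eta\operatorname{Im}G_v=O(\eta^2)$.

Finally, suppose that $\mu_v\{0\}>0$. Take $R=\{e:\ell_e=1,\ d_e=0\}$, which is admissible in Step 1 by (3.2). Every edge $f\in I(v)$ has order 1, and the arc $f\to*$ has weight $\asymp1$. So $f\in R$.

By Lemma 7(ii), each non-dominant input $g$ of a member of $R$ has gap $p_g+1\ge\kappa$. Thus $z\hat m_g=O(\eta^\kappa)$. Replacing each such $m_g$ by the real constant $m_g-\hat m_g$ gives a real-analytic system, which $u$ satisfies up to $O(\eta^\kappa)$. By the implicit function theorem, $u=u^0(z)+O(\eta^\kappa)$, where $u^0$ is analytic with real coefficients.

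The same then holds for $-zG_v=(1+\sum_{f\in I(v)\cap E}u_f)^{-1}$. Taking real parts at $z=i\eta$ gives

$$\eta\operatorname{Im}G_v=\mu_v\{0\}+O(\eta^2)+O(\eta^\kappa),$$

as required.

**Step 4: $J\gtrsim\eta^\kappa$.** For $m\in\mathcal H$, let $h(m)=\eta\,m'(i\eta)/\operatorname{Im}m(i\eta)$. We use four properties.

* $|h(m)|\le1$, by the Schwarz–Pick lemma.
* $|h|$ is invariant under real Möbius maps.
* The value of $h$ on a sum is the average of its values on the summands, weighted by their imaginary parts.
* $\operatorname{Re}h(m)=\eta\,\partial_\eta\log\operatorname{Im}m$ tends to the order of $m$.

Write $h_f=h(m_f)$, so that $h_{*_v}=1$. Let $V_e$ be the variance of $(h_f)_{f\in I(e)}$ under the probabilities $y_f/\operatorname{Im}W_e$. Then

$$T_eV_e=\sum_{f\in I(e)}\operatorname{weight}(f\to e)\,|h_f|^2-T_e|h_e|^2 .$$

Sum over $e$. By conservation, only the arcs at $*$ survive. Using Jensen's inequality as well,

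$$\sum_eT_eV_e=\sum_v\eta|G_v|^2\sum_{f\in I(v)}y_f\,(1-|h_f|^2)\le\sum_v\eta\operatorname{Im}G_v\,\big(1-|h(G_v)|^2\big).$$

The right side is at most $2\sum_v(\eta\operatorname{Im}G_v-\eta^2|G_v'|)$. This is at most $4J$, because

$$\eta\operatorname{Im}G_v=\mu_v\{0\}+\eta\operatorname{Im}g_v,\qquad \eta^2|G_v'|\ge\mu_v\{0\}-\eta\operatorname{Im}g_v.$$

Choose a block with $\kappa(B)=\kappa$, and an edge $e$ in it with a leading input $g$ and a dominant input $f$. Then $\operatorname{Re}(h_g-h_f)\to\rho>0$. Hence $V_e\gtrsim\eta^\rho$ and $T_eV_e\gtrsim\eta^\kappa$.

**Step 5: conclusion.** We have shown that $\sum_vg_v$ has order $p=\kappa-1\in(-1,1)$. Near 0 it equals a real constant plus $cz^p(1+o(1))$, uniformly up to the real axis. The numbers $\operatorname{Im}c$ and $\operatorname{Im}(ce^{i\pi p})$ are not both zero. Stieltjes inversion gives the stated asymptotics. ∎

### Proof of Theorem 2(a)

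Call a block *active* if $\kappa(B)=\beta$. By Lemma 6, an active block either has $\rho\in\{\beta,\beta/2\}$, or is exceptional with $\ell=\rho=\beta/3$.

Let $\mathcal L$ be the finite set consisting of 1 and the levels of the active blocks. By Lemma 7(i), every leading input of an active block has its level in $\mathcal L$. Hence every active block satisfies

$$\ell+\rho\in\mathcal L,\qquad|\ell-\rho|\in\mathcal L\cup\{0\}. \tag{5.1}$$

For $\ell=0$ this is immediate. For $\ell>0$ it follows from Lemma 5: a leading input of $B_-$ has order $\rho-\ell$, and in cases (b1) and (b2) the number $|\ell-\rho|$ equals 0 and $\ell$ respectively.

Suppose first that some active block is exceptional. Then $2\beta/3\in\mathcal L$, and no active block of this or any higher level is exceptional. Iterating the first part of (5.1), we climb from $2\beta/3$ to 1 in steps of size β or $\beta/2$. So $1=2\beta/3+k\beta/2$ for an integer $k\ge0$. That is, $\beta=6/(3k+4)$.

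Suppose now that no active block is exceptional. The same climb shows that $\mathcal L\subset1+\frac\beta2\mathbb Z$. Take an active block of least level $\ell_0$. By (5.1) and minimality,

$$\ell_0\le\rho\le\beta,\qquad \rho-\ell_0\in\mathcal L\cup\{0\}. \tag{5.2}$$

If $\rho=\ell_0$, then $1\in\frac\beta2\mathbb Z$. Otherwise $\rho=\ell_0+(\rho-\ell_0)\in2+\frac\beta2\mathbb Z$. In both cases $2\in\frac\beta2\mathbb Z$. Since $\beta<2$, we get $\beta=4/(k+3)$ with $k\ge0$. ∎

### Proof of Theorem 2(b)

We may assume that $\beta<1$. Note that (5.2) holds whether or not exceptional blocks exist.

To an active pair $\{B,\bar B\}$, assign its *top* $r=\max(\ell,\bar\ell)$ and its *foot* $s=r-d$. By (3.3) and (3.4), $s\le\min(\ell,\bar\ell)$. If $s>0$, then the pair is resonant and $s=\min(\ell,\bar\ell)$.

By (5.1), $s+\beta=r+\rho\in\mathcal L$. Unless this number is 1, it is one of the levels of another active pair. The top $r'$ and foot $s'$ of that pair satisfy

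$$r'\ge s+\beta>r,\qquad s<s+\beta-d'\le s'\le s+\beta .$$

Start from a pair containing the level $\ell_0\le\beta$, iterate, and discard the pairs whose foot is not positive. We obtain resonant pairs with tops $r_0<\dots<r_K$ and feet

$$0<s_0<\dots<s_K=1-\beta,\qquad s_0\le\beta,\qquad s_{i}-s_{i-1}\le\beta .$$

In particular, $1/\beta\le K+2$.

By Lemma 5(a), each pair contains an edge with $q_e>0$. By (3.3), its origin has $\alpha_v=s_i$.

For $i\ge1$ we have $r_i\ge s_{i-1}+\beta>\beta$. So the block of level $r_i$ has $\rho<\ell$, and by Lemma 5(b) it contains an edge with $q_e<0$. By (3.3), the origin of this edge has $\alpha_v=-r_i$.

Thus α takes at least $2K+1$ distinct values, so $2K+1\le n$. Hence $1/\beta\le\lfloor(n+3)/2\rfloor$. The Hölder bound follows from the local density estimates and compactness. ∎

## 6. Proofs of Theorem 1 and Corollary 3

Fix $t\in(0,1]$ and write $X=X_t$. Call an edge $f$ a *$t$-pole* if $\nu(m_f)\le-t$. Let $j_v$ be the number of $t$-poles ending at $v$. By (2.2):

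* $\alpha_v\le-t$ if and only if $j_v\ge1$;
* $\nu(m_e)\ge t$ if and only if $I(e)$ contains a $t$-pole.

**Edges at $X$.** Let $e$ go from $u\in X$ to $v$. Since $S_u=W_e+m_{\bar e}$, both summands have order at least $t$, and their limits are opposite real numbers. There are two cases.

If the limits are nonzero, then $m_e(0)m_{\bar e}(0)=a_e^2$. By (2.3),

$$G_u/G_v=m_e/m_{\bar e}\longrightarrow m_e(0)^2/a_e^2>0. \tag{6.1}$$

So $\alpha_v=\alpha_u$ and $v\in X$.

If the limits are zero, then $e$ is a $t$-pole and $I(\bar e)$ contains another one. So $j_v\ge2$ and $v\notin X$.

Conversely, suppose that $j_v\ge2$ and that $f$ is a $t$-pole ending at $v$. Then $\nu(W_f)\ge t$ and $\nu(m_{\bar f})\ge t$, so $o(f)\in X$. Therefore

$$\partial X=\{v:j_v\ge2\},\quad\text{and each } v\in\partial X \text{ is joined to } X \text{ by exactly } j_v\text{ edges.} \tag{6.2}$$

**Proof of part 2.** On a component of $\Gamma[X]$, the number $\alpha_v$ is a constant α. Put $\psi_v=\lim(\eta^\alpha|G_v|)^{1/2}>0$. By (6.1), an edge $e$ from $u$ to $v$ in the component satisfies

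$$m_e(0)=-\epsilon_ea_e\psi_u/\psi_v,\qquad \epsilon_e=\epsilon_{\bar e}\in\{\pm1\}.$$

Edges entering from outside $X$ have $m_e(0)=0$. So $S_v(0)=0$ reads

$$b_v\psi_v+\sum_e\epsilon_ea_e\psi_{o(e)}=0,$$

where the sum is over the edges of the component that end at $v$. On a tree the signs can be absorbed into ψ. An eigenvalue of a tree with a nowhere vanishing eigenvector is simple (Fiedler; see [BGM, Lemma 4.1]).

**Proof of part 3.** Following [BBGSS], put

$$\Psi=\prod_vS_v\Big/\prod_{\{e,\bar e\}}(a_e^2-m_em_{\bar e}).$$

By (2.2) and (2.3), all terms of $\Psi'/\Psi$ that contain a derivative $m_e'$ with $e\in E$ cancel. So $\Psi'/\Psi=-\sum_vG_v$, and $\nu(\Psi)=\lim z\Psi'/\Psi=n\mu\{0\}$. Using (2.3) again,

$$n\mu\{0\}=\sum_v\alpha_v-\frac12\sum_{e\in E}\big(\nu(m_e)+\alpha_{o(e)}\big). \tag{6.3}$$

Let $\chi_t(x)=\mathbf 1_{x\ge t}-\mathbf 1_{x\le-t}$, so that $\int_0^1\chi_t(x)\,dt=x$ for $|x|\le1$. Let $\mathcal I_t$ be the right side of (6.3) with $\chi_t$ applied to each $\alpha_v$ and each $\nu(m_e)$. Then $\mathcal I_t$ is a left-continuous step function on $(0,1]$, with integral $n\mu\{0\}$.

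Group its terms so that the vertex $v$ contributes

$$\chi_t(\alpha_v)\Big(1-\frac{\deg v}2\Big)-\frac12\#\{e:o(e)=v,\ \nu(m_e)\ge t\}+\frac{j_v}2 .$$

The cardinality in this expression is $0$, $\deg v-1$ or $\deg v$, according as $j_v=0$, $j_v=1$ or $j_v\ge2$. The corresponding contributions are $\mathbf 1_{v\in X}(1-\frac12\deg v)$, then $0$, and then $j_v/2-1$. By (6.2),

$$\mathcal I_t=\sum_{C}\big(\#\text{vertices of }C-\#\text{edges of }C\big)-|\partial X|\ \le\ \tau(X)-|\partial X|\ \le\ n\mu\{0\},$$

where $C$ runs over the components of $\Gamma[X]$ and edges are undirected. The last inequality follows from (B), applied to the union of the tree components, whose boundary lies in $\partial X$.

Since $\int_0^1\mathcal I_t\,dt=n\mu\{0\}$, both inequalities are equalities for every $t$. This proves part 3. It also shows that no component contains more than one cycle.

**End of the proof of part 1.** Let $e_1,\dots,e_r$ be an oriented cycle in $\Gamma[X]$, indexed cyclically. By (6.1),

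$$\prod_i\frac{\operatorname{Im}W_{e_i}}{y_{e_{i-1}}}=\prod_i\frac{a_{e_i}^2}{|m_{e_i}|^2}\longrightarrow1 .$$

Each factor on the left is at least 1, so each tends to 1. Thus $e_{i-1}$ is the only dominant input of $e_i$. The cycle is therefore a block, with $\ell\ge t$ and $B_-=\emptyset$. Lemma 5(b) gives $\rho\ge\ell$, and (4.4) gives $t\le\ell\le1/2$. ∎

**Proof of Corollary 3.** By the Puiseux expansion, if some $G_v$ is unbounded near λ, then $X=X_t$ is nonempty for some $t>0$. By Theorem 1, $|\partial X|\le\tau(X)$.

(a) Let $D\ge3$ be the degree. A tree component with $j$ vertices sends $(D-2)j+2\ge D$ edges to $\partial X$. A unicyclic component sends $(D-2)j>0$ edges. But $\partial X$ can receive at most $D\tau(X)$ edges.

Hence every component is a single vertex without loops, and every edge at $\partial X$ comes from $X$. So Γ is bipartite with side $X$, and $b\equiv\lambda$ on $X$ by part 2 of Theorem 1. Since the sets $X_t$ are nested, α takes only one positive value. Thus $K=0$ in the proof of Theorem 2(b), and $\beta\ge1/2$.

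(b) Every component of $\Gamma[X]$ has a vertex with at most two neighbours in it. So $\partial X\ne\emptyset$, and there is a tree component. That tree has a vertex with at least $\delta-1$ neighbours in $\partial X$. Hence $\tau(X)\ge\delta-1$, and $\delta-1$ disjoint induced trees share an eigenvalue.

This is a semialgebraic condition. Write the potential on each of these trees as a constant plus a function of mean zero. Once the mean-zero parts are fixed, the $\delta-2$ successive differences of the constants have only finitely many possible values. So the condition has codimension at least $\delta-2$. There are finitely many choices of trees. ∎

## 7. Proof of Theorem 2(c)

The examples are chains, in the spirit of the triangular variance profiles of [KR].

### Cells

A *cell of type 1* consists of two vertices $x,x'$ joined by two edges of weight 1. A *cell of type 2* has a third edge, of weight $\sqrt2$.

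Let $A$ be the sum of the $m_f$ over the inputs of $x$ that are not edges of the cell, including $z-b_x$. Define $A'$ in the same way at $x'$. Let $s$ and $s'$ be the functions $m_e$ of a unit edge of the cell directed towards $x$ and $x'$ respectively. Put $u=A/s$, $u'=A'/s'$ and $\omega=-ss'$.

For type 1, (2.2) gives $\omega(1+u)=1=\omega(1+u')$.

For type 2, eliminating the third edge gives

$$u=\omega(2+u)(1+u'),\qquad u'=\omega(2+u')(1+u).$$

Subtracting yields $(1+\omega)(u-u')=0$. Here $\omega\ne-1$, because $s,s'\in\mathbb C_+$.

So $u=u'$ for both types, and direct substitution gives:

| type $j$ | $-AA'$ | $-AG_x=-A'G_{x'}$ |
|---|---|---|
| 1 | $u^2/(1+u)$ | $u/(2+u)$ |
| 2 | $u^3/\big((1+u)(2+u)\big)$ | $u^2/(u^2+4u+2)$ |

If $AG_x\to0$, then $u\to0$. With $\sigma=\nu(u)>0$, we then have

$$\nu(A)+\nu(A')=(j+1)\sigma,\qquad\nu(AG_x)=\nu(A'G_{x'})=j\sigma. \tag{7.1}$$

### Chains

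Take $k\ge1$ cells $(x_i,x_i')$ of the same type $j$, and join $x_i'$ to $x_{i+1}$ by a unit edge. Optionally, join $x_k'$ in the same way to a terminal vertex $x_{k+1}$ that carries unit loops. The potential vanishes, except possibly at $x'_k$ and $x_{k+1}$.

These graphs have a spanning 2-regular subgraph. Each tree of $\Gamma[X_1]$ sends at least two edges of this subgraph to $\partial X_1$, and each vertex there receives at most two. So $\mu\{0\}=0$ by Theorem 1, and $zG_v\to0$ for all $v$.

Let $R_i$ be the function $m_e$ of the edge from $x_i'$ to $x_{i+1}$, and let $L_i$ be that of its reversal. Then $A_1=z$. For $i<k$ we have $A_{i+1}=z+R_i$ and $A_i'=z+L_i$. By (2.3),

$$\xi_i:=R_iG_{x_{i+1}}=L_iG_{x_i'},\qquad R_i=\frac{G_{x_i'}}{1+\xi_i},\qquad L_i=\frac{G_{x_{i+1}}}{1+\xi_i}. \tag{7.2}$$

Starting from $A_1G_{x_1}\to0$, induction shows that $A_iG_{x_i}\to0$ for all $i\le k$, and that $\xi_i\to0$ for $i<k$. So (7.1) holds in the $i$-th cell with some $\sigma_i>0$.

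For $i<k$, (7.2) gives $\nu(A_{i+1})=\nu(G_{x_i'})$ and $\nu(A_i')=\nu(G_{x_{i+1}})$. Hence

$$j\sigma_i=\nu(A_i')+\nu(A_{i+1})=j\sigma_{i+1}.$$

All the $\sigma_i$ therefore equal one number σ, and $\nu(A_{i+1})=\nu(A_i)-\sigma$. Consequently

$$\nu(G_{x_1})=j\sigma-1,\qquad\nu(G_{x_k'})=1-k\sigma,\qquad\nu(A_k')=(j+k)\sigma-1. \tag{7.3}$$

By (7.1), every cell vertex has $\nu(G_v)\ge j\sigma-1$. So $\beta=j\sigma$, provided that two conditions hold:

* the terminal vertex, if present, satisfies the same bound;
* $G_{x_1}$ has order $\nu(G_{x_1})$, which is automatic if $j\sigma\ne1$.

### The exponents $4/(k+2)$, $k\geq 1$

Take $j=2$, zero potential and no terminal vertex. Then $A_k'=z$, and (7.3) gives $\sigma=2/(k+2)$. All $G_v(i\eta)$ are purely imaginary, since the potential vanishes. So the second condition holds also when $2\sigma=1$. Thus $\beta=4/(k+2)$.

### The exponents $6/(3k+4)$

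Take $j=2$ and a terminal vertex with two loops and potential $2\sqrt3$. Put $b_{x_k'}=\sqrt3/2$. The common function $m$ of the directed loops satisfies

$$z+R_k=-\frac{(1-\sqrt3\,m)^2}{m},\qquad L_k=-\frac1{z-2\sqrt3+4m},\qquad A_k'=z-\frac{\sqrt3}2+L_k .$$

Suppose that $1-k\sigma\le0$. Then $A_k'\to0$ by (7.3). It follows that $L_k\to\sqrt3/2$, $m\to1/\sqrt3$ and $R_k\to0$. Then $G_{x'_k}\to0$ by (2.3), contradicting (7.3).

So $1-k\sigma>0$. Then $G_{x_k'}\to0$ and $\xi_k\to0$, and (7.2) gives $\nu(z+R_k)=1-k\sigma$. The displayed equations now give

$$\nu(A_k')=\nu(1-\sqrt3\,m)=(1-k\sigma)/2.$$

Comparing with (7.3), we find $\sigma=3/(3k+4)$. Here $2\sigma<1$, and $G_{x_{k+1}}\sim L_k$ is bounded. So $\beta=6/(3k+4)$ for $k\ge1$. The value $3/2$, for $k=0$, occurs at the spectral edge of the 4-regular tree.

### Sharpness of (b)

Take $j=1$ and a terminal vertex with one loop and potential 2. Put $b_{x_k'}=0$. Now

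$$z+R_k=-\frac{(1-m)^2}m,\qquad L_k=-\frac1{z-2+2m},\qquad A_k'=z+L_k .$$

Taking imaginary parts in the first equation gives $|m|<1$. So $A_k'$ does not tend to 0, and (7.3) forces $1-k\sigma>0$. As before, $\nu(z+R_k)=1-k\sigma$, and therefore

$$\nu(A_k')=-\nu(1-m)=-(1-k\sigma)/2.$$

By (7.3), $\sigma=1/(k+2)$. Also $\nu(G_{x_{k+1}})=\nu(L_k)=-\sigma\ge\sigma-1$. So $\beta=1/(k+2)$ on a graph with $2k+1$ vertices. For $k=0$, a single loop gives $\beta=1/2$.

This attains the bound in (b) for every odd $n$. For even $n$ the bound is the same as for $n-1$. ∎
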